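\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Phase transitions inside the strong disorder phase]{Phase transitions inside the strong disorder phase of directed polymers in heavy-tailed environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

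\begin{abstract}
The passage from weak to strong disorder is the only known phase transition of the directed polymer in an IID environment, and the free energy is expected to be analytic away from it. Heavy tails remove the weak disorder phase, so they should leave no transition at all. We show that they can instead create new ones. For the polymer with Gaussian steps in high dimension, we construct IID weights with power-law tails for which the free energy has at least any prescribed number of singular points, all in the strong disorder phase. At each of them the second difference quotients are unbounded: in fact the free energy is not $C^{1,s}$, where $s>0$ is fixed in advance. The weights can have any prescribed number of finite moments. The proof rests on a renormalization scheme whose errors are small uniformly over all scales.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
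A directed polymer is a random walk whose law is tilted by the values it meets in a random space-time field; see \cite{Comets,Zyg} for surveys. We work with the continuous-space version. Under $\mathbf P$, let $(S_n)_{n\ge0}$ be the random walk in $\R^d$ with $S_0=0$ and standard Gaussian increments. Under $\P$, let $(\omega_{n,z})_{n\in\N,z\in\Z^d}$ be IID nonnegative \emph{weights}, and let $(U_n)_{n\in\N}$ be uniform on $[0,1)^d$, all these variables being independent. The \emph{environment} is
\begin{equation}\label{env}
\eta_n(y):=\omega_{n,\lfloor y+U_n\rfloor},\qquad y\in\R^d .
\end{equation}
Thus at each time space is tiled by unit cubes carrying independent weights, and the shift $U_n$ makes the law of $\eta_n$ translation invariant. For $\beta\ge0$, the \emph{partition function} and the \emph{free energy} are
\begin{equation}\label{defp}
Z_N^\beta:=\mathbf E\Big[\exp\Big(\beta\sum_{n=1}^N\eta_n(S_n)\Big)\Big],\qquad
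p(\beta):=\lim_{N\to\infty}\frac1N\,\E\log Z_N^\beta .
\end{equation}
The limit exists and is convex and nondecreasing in $\beta$ (Theorem \ref{app}). By a \emph{phase transition} we mean a point $\beta>0$ at which $p$ is not analytic.

\subsection{Known facts}
Most results concern the simple random walk on $\Z^d$ and weights for which the annealed free energy $\log\E[e^{\beta\omega}]$ is finite. There is then a critical value $\beta_c$, which is positive exactly when $d\ge3$. For $\beta\le\beta_c$ the polymer is diffusive and $p$ equals the annealed free energy (\emph{weak disorder}). For $\beta>\beta_c$ the polymer is localized and $p$ is strictly smaller (\emph{strong disorder}). See \cite{Comets,CY,JL}.

Viveros \cite{Viv} asked how the presence of a phase transition depends on the tail of the disorder. He proved that when the Boltzmann weights have tail exponent $\gamma\in(1,2)$, a weak disorder phase exists if and only if $\gamma>1+2/d$. If $\omega$ itself has a power-law tail, the annealed free energy is infinite and the lattice polymer is localized at every temperature and in every dimension \cite{Var,LSWZ}.

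\subsection{Regularity of the free energy}
The transition at $\beta_c$ is of infinite order \cite{Lac,JL2}. Much less is known beyond $\beta_c$. Differentiability for Gaussian weights is conjectured in \cite[Conjecture 6.1]{Comets}. Lacoin \cite[Section 2.4]{Lac}, noting that no other transition is known, suggests that the free energy is analytic away from $\beta_c$. This is true on the tree \cite{DS}. For the related pinning and copolymer models, the free energy is $C^\infty$ throughout the localized phase \cite{GT}.

\subsection{Our work}
We show that the strong disorder phase can contain phase transitions of its own.

\begin{theorem}\label{main}
Let $\chi\in(\frac12,1)$, $s\in(0,1)$ and $Q\in\N$. For every sufficiently large $d$ there is a law for the weights with the following properties.
\begin{enumerate}
\item There are $c,C>0$ such that, for all $u\ge1$,
\begin{equation}\label{tail}
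cu^{-\alpha}\le\P[\omega>u]\le Cu^{-\alpha},\qquad \alpha:=\frac{2+(1+\chi)d}{2\chi}>d+1 .
\end{equation}
\item For every $\beta>0$ we have $p(\beta)<\infty=\log\E[e^{\beta\omega}]$.
\item There are $Q$ distinct points $\beta_*\in[1,2]$ at which
\begin{equation}\label{sing}
\limsup_{h\downarrow0}\frac{p(\beta_*+h)+p(\beta_*-h)-2p(\beta_*)}{h^{1+s}}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

In particular $p$ is not twice differentiable at these points, so the specific heat $\beta^2p''(\beta)$ has no finite value there. To our knowledge, this is the first example of a directed polymer with IID weights in finite dimension that has a phase transition inside the strong disorder phase.

\begin{rem}
The law is built for the purpose and the dimension is large. The proof uses both the heavy tail and the Gaussian steps, so it does not decide the question of \cite{Lac} for lattice polymers with exponential moments. It does have a consequence for bounded weights. By Theorem \ref{app}, the free energies for $\min(\omega,K)$ increase to $p$ as $K\to\infty$. Hence, for any $k$ and all large $d$, no $C^{1,s}$ estimate on the free energy of bounded weights can depend only on $d$ and on a bound for $\E[\omega^k]$.
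\end{rem}

Let us describe the mechanism. The weights are a superposition of \emph{levels} $j=1,2,\dots$. Each level is a rare weight with an exponential tail, so its Boltzmann weight has a power-law tail as in \cite{Viv}. The polymer collects a weight of level $j$ about once every $\ell_j$ steps, and $\ell_j$ grows geometrically. The times at which it collects weights of level at least $j$ cut the time axis into pieces, and these partitions are nested.

For large $d$, the free energy is governed by a deterministic optimization over nested partitions, in which level $j$ prefers pieces of length $\ell_j$. Each piece is made of a whole number of smaller pieces. Because of this constraint, a preference for certain lengths at one scale is passed on to the next, and two families of lengths can compete at every scale. We tune the levels so that the winner at the $k$-th scale changes within a window of values of $\beta$ that is exponentially small in $k$. Convexity then gives \eqref{sing}. The main difficulty is that $d$ is fixed while the number of scales is infinite, so the errors of the deterministic approximation must not accumulate.

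\subsection{Related works}
The relation $\chi=(d+2)/(2\alpha-d)$ in \eqref{tail} is the energy--entropy balance for heavy tails of \cite{BBP}; see also \cite{BT}, and \cite{GGN} for a multiscale analysis of heavy-tailed last passage percolation. Our upper bound is a fractional moment estimate, in the tradition of \cite{CV,Viv}. Using a decreasing sequence of exponents, one for each level, is an idea from mean-field spin glasses \cite{Gue}. Concentration comes from the entropy method and an inequality of Bobkov and Ledoux \cite{BL}. The shear invariance of polymers with Gaussian steps is a standard tool; see \cite{BaLi}. The fact that nearly even splittings produce persistent periodicities is known for random fragmentation \cite{DM}. Multiple singularities caused by the renormalization flow are known for spin systems on hierarchical lattices \cite{DEE}.

\subsection{Organization of the paper}
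Section \ref{s2} introduces a class of environments and bounds the effect of one level from above and below. Section \ref{s3} turns these bounds into a recursion with uniform errors. Section \ref{s4} chooses the levels, and Section \ref{s5} completes the proof of Theorem \ref{main}. The appendix collects basic properties of the free energy.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$. For $n<n'$, the point-to-point partition function is
\[
Z_{n,n'}(y,y'):=\int\prod_{i=n+1}^{n'}\frac{e^{-|y_i-y_{i-1}|^2/2}}{(2\pi)^{d/2}}\prod_{i=n+1}^{n'-1}e^{\beta\eta_i(y_i)}\,dy_i,\qquad y_n=y,\quad y_{n'}=y'.
\]
It uses the environment only at times strictly between $n$ and $n'$. For $u>0$ we set
\[
H(u):=u-1-\log u\ge0,\qquad W(u):=1+H(u)\ge\max(1,u/2,|\log u|).
\]
The function $H$ is convex, and $H(u)/u$ decreases on $(0,1]$ and increases on $[1,\infty)$. We write $a\asymp b$ if $cb\le a\le Cb$.

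\section{Adding one level}\label{s2}

In this section we define the weights and compare the model with $j$ levels to the model with $j-1$ levels. Fix $B\ge2$ and put $\ell_0=1$. A sequence of \emph{strengths} and \emph{lengths} $(\delta_j,\ell_j)_{j\ge1}$ is \emph{admissible} if
\begin{equation}\label{adm}
\tfrac32\le\ell_j/\ell_{j-1}\le B,\qquad B^{-1}\le\delta_j/(d^5\ell_j^\chi)\le B\qquad(j\ge1).
\end{equation}
In Sections \ref{s2} and \ref{s3}, constants depend only on $(B,\chi)$, and $d$ is large in terms of $(B,\chi)$. Set
\[
\theta_j:=\sum_{i\le j}\delta_i,\qquad f_j(x):=\delta_j\big(1+\log(x/\ell_j)\big),\qquad \varphi_j(x):=\sum_{i\le j}f_i(x)=\theta_j\log(x/\tau_j),
\]
where the last equality defines $\tau_j$, and $\theta_0=0$, $\varphi_0=0$. Also set
\[
q_j:=\frac d{2\theta_j},\qquad \bar q_j:=\Big(1-\frac1d\Big)q_j,\qquad \rho_j:=\frac1{\ell_j}\Big(\frac{q_j}{2\pi\tau_j}\Big)^{d/2}.
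\]
Summing geometric series and using $\frac12<\chi<1$, we get
\begin{equation}\label{geo}
\begin{gathered}
\theta_j\asymp\delta_j,\qquad\tau_j\asymp\ell_j,\qquad q_j\le Cd^{-4},\qquad q_{j+1}\le(1-c)q_j\le\bar q_j,\qquad \rho_j<1,\\
\sum_{i\le j}\theta_i\le C\theta_j,\qquad\sum_{i\le j}\frac{\theta_i^2}{\ell_i}\le C\frac{\theta_j^2}{\ell_j},\qquad\sum_{i\ge j}\frac{\theta_i}{\ell_i}\le C\frac{\theta_j}{\ell_j}.
\end{gathered}
\end{equation}
Let $X_{j,n,z}$ be IID standard exponential variables. Omitting the index $(n,z)$, define
\begin{equation}\label{weights}
\xi_j:=(X_j+\log\rho_j)/q_j,\qquad\omega^j:=\max(0,\xi_1,\dots,\xi_j),\qquad\omega:=\sup_j\omega^j .
\end{equation}
For $u\ge0$, the probability $\P[\omega>u]$ lies between $\sup_j\rho_je^{-q_ju}$ and $\sum_j\rho_je^{-q_ju}$. The ratio $q_{j+1}/q_j$ stays in a compact subset of $(0,1)$, and $\rho_j/q_j^\alpha$ is bounded above and below by constants depending on $d$. This proves \eqref{tail} for every admissible sequence.

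Let $Z^j$ denote partition functions with weights $\omega^j$. For $\beta\ge1$ it is convenient to measure a duration $t$ by its \emph{length} $x=\beta t\in\Lambda:=\beta\N$. We set
\[
L_j(x):=\beta^{-1}\log Z^j_{0,t}(0,0),\qquad F_j(x):=\E L_j(x),\qquad\Phi_j(q,x):=q^{-1}\log\E e^{qL_j(x)},
\]
and $F_j(0):=0$. The function $\Phi_j$ is nondecreasing in $q>0$, and $\Phi_j\ge F_j$. Maxima and minima over \emph{partitions} of $x$ run over all $k\ge1$ and $x_1,\dots,x_k\in\Lambda$ with sum $x$.

\begin{proposition}\label{upper}
Let $\beta\ge1$, $j\ge1$ and $q=\bar q_j$. For all $x\in\Lambda$,
\begin{equation}\label{U}
\Phi_j(q,x)+\frac d{2q}\log\frac x{\tau_j}\le\max_{\rm partitions}\sum_{i=1}^k\Big[\Phi_{j-1}(q,x_i)+\frac d{2q}\log\frac{x_i}{\tau_j}+\frac{3\log d+x_i/\ell_j}q\Big].
\end{equation}
Moreover, for $u\in\R$,
\begin{equation}\label{crude}
\Phi_{j-1}(q,x)\le ux+\theta_{j-1}\ \ \forall x\quad\Longrightarrow\quad\Phi_j(q,x)\le\Big(u+C\frac{\theta_j}{\ell_j}\Big)x+\theta_j\ \ \forall x .
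\end{equation}
The implication \eqref{crude} remains true if all the variables $X_{i,\cdot,\cdot}$ of one level $i\le j$ are increased by $d$.
\end{proposition}

\begin{proof}
Expand $Z^j_{0,t}(0,0)$ using $e^{\beta\omega^j}\le e^{\beta\omega^{j-1}}+e^{\beta\xi_j}\mathbf 1_{\{\xi_j>0\}}$. A term of the expansion is indexed by the times $n_1<\dots<n_{k-1}$ and the cubes $z_1,\dots,z_{k-1}$ at which the second summand is chosen. Put $n_0=0$, $n_k=t$ and $x_i=\beta(n_i-n_{i-1})$. Put also $y_i=z_i-U_{n_i}$ and $y_0=y_k=0$. The term is at most
\[
\prod_{i=1}^{k-1}e^{\beta\xi_{j,n_i,z_i}}\mathbf 1_{\{\xi_{j,n_i,z_i}>0\}}\prod_{i=1}^k\ \sup_{v,v'\in[0,1]^d}Z^{j-1}_{n_{i-1},n_i}(y_{i-1}+v,y_i+v').
\]
Raise the sum to the power $q/\beta\le1$, using subadditivity of this power, and take expectations. Given the $U_{n_i}$, all the factors are independent. Averaging over the $U_{n_i}$ turns the sums over $z_i$ into integrals over $y_i$. Since $\E[e^{q\xi_j};\xi_j>0]=d\rho_j$, we obtain
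\begin{equation}\label{conv}
e^{q\Phi_j(q,x)}\le\sum_{\rm partitions}(d\rho_j)^{k-1}\,K_{x_1}*\dots*K_{x_k}(0),
\end{equation}
where $K_{\beta t}(y):=\E\sup_{v,v'\in[0,1]^d}Z^{j-1}_{0,t}(v,y+v')^{q/\beta}$.

The function $(v,v')\mapsto\log Z^{j-1}_{0,t}(v,y+v')+|v|^2+|v'|^2$ is convex. The cube $[0,1]^{2d}$ lies in the simplex whose $2d+1$ vertices are $0$ and $2d$ times the basis vectors. Using $4d^2q\le1$ and shear invariance \eqref{shear}, we deduce
\[
K_x(y)\le e^{1+q\Phi_{j-1}(q,x)}\sum_{\text{vertices }(v,v')}e^{-q|y+v'-v|^2/(2x)} .
\]
A convolution of translates of the functions $e^{-q|y|^2/(2x_i)}$ is at most $(2\pi x/q)^{-d/2}\prod_i(2\pi x_i/q)^{d/2}$. Also $\rho_j(2\pi/q)^{d/2}\le2\ell_j^{-1}\tau_j^{-d/2}$. Hence \eqref{conv} gives
\[
(x/\tau_j)^{d/2}e^{q\Phi_j(q,x)}\le\sum_{\rm partitions}\ell_j^{-(k-1)}\prod_{i=1}^k\Big[d^3(x_i/\tau_j)^{d/2}e^{q\Phi_{j-1}(q,x_i)}\Big].
\]
The sum of $\ell_j^{-(k-1)}$ over all partitions is $(1+1/\ell_j)^{t-1}\le e^{x/\ell_j}$, and \eqref{U} follows.

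Increasing the variables of a level $i<j$ does not affect this argument. Increasing those of level $j$ by $d$ multiplies each factor $d\rho_j$ by at most $e^d$, which adds at most $d/q$ for each of the pieces $2,\dots,k$. Now insert the hypothesis of \eqref{crude}, and use $x_1\le x$ and $\theta_{j-1}+(3\log d)/q\le\theta_j\le d/(2q)$. In all cases we get
\[
\Phi_j(q,x)\le ux+\frac x{q\ell_j}+\theta_j+\max_{\rm partitions}\sum_{i=2}^k\frac d{2q}\Big(3+\log\frac{x_i}{\tau_j}\Big).
\]
Each term of the last sum is at most $C\theta_jx_i/\ell_j$, which proves \eqref{crude}.
\end{proof}

By \eqref{super}, $F_j$ is superadditive. Let $v_j:=\sup_xF_j(x)/x=\lim_{x\to\infty} F_j(x)/x$. We have $\Phi_0(q,x)=F_0(x)=-\frac d{2\beta}\log(2\pi x/\beta)\le0$, so $v_0=0$. Iterating \eqref{crude} gives $v_j\le Cd^5$ for all $j$. By Theorem \ref{app},
\begin{equation}\label{pv}
p(\beta)=\beta^2v_\infty<\infty,\qquad\text{where }v_\infty:=\lim_jv_j .
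\end{equation}
Since $p$ is nondecreasing, part (2) of Theorem \ref{main} holds for every admissible sequence.

From now on $\beta\in[1,2]$. For the lower bound we join two polymers through the best weight of level $j$ in a short time window, of length $\Delta_j:=\beta\lfloor\ell_j/d^2\rfloor$.

\begin{proposition}\label{lower}
Let $j\ge1$ and $G_j:=F_j+\varphi_j$. For all $x,x'\in\Lambda$,
\[
G_j(x+x'+\Delta_j)\ge G_j(x)+G_j(x')+\min_{\Delta\in\Lambda\cup\{0\},\,\Delta\le\Delta_j}\big[F_{j-1}(\Delta)+F_{j-1}(\Delta_j-\Delta)\big]-\frac{4\log d}{q_j}.
\]
\end{proposition}

\begin{proof}
Let $\bar x=xx'/(x+x')\ge\frac12$ and $R=(d\bar x/q_j)^{1/2}$. Consider the pairs $(n,z)$ with $x\le\beta n\le x+\Delta_j$ and $|z|\le R+\sqrt d$. The ball of radius $R$ has volume at least $d^{-1}(2\pi eR^2/d)^{d/2}$, so there are at least $d^{-3}\ell_j(2\pi e\bar x/q_j)^{d/2}$ such pairs. Let $(n,z)$ be the one that maximizes $\xi_j$. The maximum of $N$ standard exponential variables has mean at least $\log N$, hence
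\[
\E\,\xi_{j,n,z}\ge\varphi_j(\bar x)+\theta_j-(3\log d)/q_j .
\]

Force the path through this cube at time $n$, and delete all other weights of level $j$ at the times of the window. The remaining environment is independent of the variables $\xi_j$ of the window. Every point $y$ of the cube satisfies
\[
\frac{|y|^2}{2x}+\frac{|y|^2}{2x'}\le\frac{(R+2\sqrt d)^2}{2\bar x}\le\theta_j+\frac1{q_j},
\]
because $q_j\le Cd^{-4}$. Condition on $(n,z)$ and $U_n$, and apply Jensen's inequality to the integral over the cube. Then use \eqref{shear} and \eqref{super} on each side of time $n$. This gives
\[
F_j(x+x'+\Delta_j)\ge F_j(x)+F_j(x')+\min_\Delta\big[F_{j-1}(\Delta)+F_{j-1}(\Delta_j-\Delta)\big]+\varphi_j(\bar x)-\frac{4\log d}{q_j}.
\]
Finally, $\varphi_j(\bar x)\ge\varphi_j(x)+\varphi_j(x')-\varphi_j(x+x'+\Delta_j)$.
\end{proof}

\section{Renormalization}\label{s3}

In this section we show that the two bounds match, up to an error that is small at every scale. We never estimate $v_j$ itself. Instead we subtract the exact linear term at each level, which is what prevents the errors from accumulating. Define
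\[
a_j(x):=v_jx-F_j(x),\qquad A_j:=a_j-\varphi_j .
\]
The function $a_j$ is nonnegative and subadditive. The lengths at which $A_j$ is nearly zero are the ones that the first $j$ levels favour. We also set
\begin{gather*}
h_j(x):=\delta_jH(x/\ell_j)=\delta_jx/\ell_j-f_j(x),\qquad\mu_j:=\delta_j/\ell_j-(v_j-v_{j-1}),\\
E_j:=d^{9/2}\ell_j^\chi\asymp d^{-1/2}\theta_j,\qquad\hA_j(x):=A_j(x)+E_jW(x/\ell_j),\qquad\eps:=d^{-1/3}.
\end{gather*}
Note that $h_j$ and $\varphi_j$ do not depend on $\beta$.

\begin{proposition}\label{RG}
For all $\beta\in[1,2]$, $j\ge1$ and $x,x'\in\Lambda$, the following hold.
\begin{enumerate}
\item[(i)] $0\le v_j-v_{j-1}\le(\delta_j+72E_j)/\ell_j$. In particular $|\mu_j|\le\delta_j/\ell_j$.
\item[(ii)] $-E_j\le A_j(x)\le A_{j-1}(x)+h_j(x)-\mu_jx$, and
\[
A_j(x+x'+\Delta_j)\le A_j(x)+A_j(x')+E_j .
\]
\item[(iii)] $\hA_j\ge0$, and
\[
\hA_j(x)\ge\min_{\rm partitions}\sum_i\big[\hA_{j-1}(x_i)+(1-\eps)h_j(x_i)\big]-(\mu_j+\eps\delta_j/\ell_j)x .
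\]
\item[(iv)] $A_j(x_j^*)\le15E_j$ for some $x_j^*\in\Lambda\cap[\ell_j/4,4\ell_j]$. Moreover $A_j(x)\le4\theta_j$ if $\ell_j\le x\le6\ell_{j+1}$.
\item[(v)] $\Phi_j(q,x)\le F_j(x)+d^{-2/3}\theta_j(1+x/\ell_j)$ for $0<q\le q_{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. The statement contains no unspecified constant, so the constants below do not depend on $j$. The function $A_0=-F_0$ is nonnegative and subadditive, it is at most $E_0$ on $[1,6B]$, and $\Delta_0=0$. Thus for $j=0$, (v) is trivial, and (iv) holds with $x^*_0=\beta$ and with $E_0$ in place of $4\theta_0$.

Assume the statement at all levels below $j$, and let $i'\le i<j$. For $\ell_{i'}\le x\le6\ell_{i'+1}$, properties (i) and (iv) together with \eqref{geo} give
\[
a_i(x)\le A_{i'}(x)+\varphi_{i'}(x)+(v_i-v_{i'})x\le Cd^5x^\chi.
\]
Using subadditivity for larger $x$, we obtain for all $i<j$
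\begin{equation}\label{abound}
a_i(x)\le Cd^5x^\chi\quad(x\le6\ell_{i+1}),\qquad a_i(x)\le C\theta_{i+1}(1+x/\ell_{i+1})\quad(x\in\Lambda).
\end{equation}
For $1\le i\le j$, let $L_j^{(i)}$ and $\Phi^{(i)}_j$ refer to the model in which the variables $X_{i,\cdot,\cdot}$ are increased by $d$. Start from (v) at level $i-1$, and apply \eqref{crude} at the levels $i,\dots,j$. This gives
\begin{equation}\label{shift}
\Phi_j(\bar q_j,x)\le\Phi_j^{(i)}(\bar q_j,x)\le(v_{i-1}+C\theta_i/\ell_i)x+\theta_j .
\end{equation}
In particular $0\le v_j-v_{j-1}\le C\theta_j/\ell_j$.

\smallskip\noindent\emph{Proof of (ii).} By Proposition \ref{lower} and \eqref{abound},
\[
A_j(x+x'+\Delta_j)-A_j(x)-A_j(x')\le(v_j-v_{j-1})\Delta_j+Cd^5\Delta_j^\chi+\frac{4\log d}{q_j}\le C\theta_j\frac{\log d}d\le E_j .
\]
Iterating, $A_j(kx+(k-1)\Delta_j)\le k(A_j(x)+E_j)$. Since $A_j(y)/y\to0$ as $y\to\infty$, it follows that $A_j\ge-E_j$. Next, $F_j\ge F_{j-1}$ implies
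\[
A_j(x)\le P(x):=A_{j-1}(x)+(v_j-v_{j-1})x-f_j(x)=A_{j-1}(x)+h_j(x)-\mu_jx .
\]

\smallskip\noindent\emph{Proof of (iii).} In \eqref{U}, use $\Phi_j\ge F_j$ on the left and (v) at level $j-1$ on the right. Note also that $\frac d{2\bar q_j}\log(x/\tau_j)$ differs from $\varphi_j(x)$ by at most $Cd^{-1}\theta_jW(x/\ell_j)$. We get
\begin{equation}\label{rec}
\hA_j(x)\ge\min_{\rm partitions}\sum_i\big[P(x_i)-E_jW(x_i/\ell_j)\big].
\end{equation}
This implies (iii), because
\[
E_{j-1}W(x/\ell_{j-1})+E_jW(x/\ell_j)\le CE_jW(x/\ell_j)\le\eps\big(h_j(x)+\delta_jx/\ell_j\big).
\]

\smallskip\noindent\emph{Proof of (i) and (iv).} There is an $x^*\in\Lambda$ with $P(x^*)\le5E_jW(x^*/\ell_j)$. Otherwise \eqref{rec} would give $\hA_j(x)\ge2E_jx/\ell_j$ for all $x$, whereas $\hA_j(x)/x\to E_j/\ell_j$. Since $A_{j-1}\ge-E_j$,
\begin{equation}\label{vup}
v_j-v_{j-1}\le\frac{f_j(x^*)+6E_jW(x^*/\ell_j)}{x^*}.
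\end{equation}
Let $y$ be the smallest number of the form $kx^*_{j-1}+(k-1)\Delta_{j-1}$ that is at least $\ell_j$. By \eqref{adm}, $y\le3\ell_j$ and $k\le4B+1$. Hence $A_{j-1}(y)\le CE_j$. Since $P(y)\ge-E_j$ and $(1+\log u)/u$ decreases on $[1,\infty)$,
\begin{equation}\label{vlow}
v_j-v_{j-1}\ge\frac{\delta_j}{\ell_j}\,\frac{1+\log3}3-\frac{CE_j}{\ell_j}.
\end{equation}
If $x^*<\ell_j/4$, the right side of \eqref{vup} is negative. If $x^*>4\ell_j$, it is at most $\frac{\delta_j}{\ell_j}\frac{1+\log4}4+\frac{6E_j}{\ell_j}$. Both cases contradict \eqref{vlow}, so $x^*\in[\ell_j/4,4\ell_j]$. As $W\le3$ on $[\frac14,4]$, we may take $x_j^*=x^*$, and \eqref{vup} gives (i).

For $x\in[\ell_j,6\ell_j]$, properties (i) and (ii) and the induction hypothesis give $A_j(x)\le4\theta_{j-1}+H(6)\delta_j+CE_j$. Any $x\in[\ell_j,6\ell_{j+1}]$ can be brought into this range by subtracting a bounded number of copies of $x^*_j+\Delta_j\le5\ell_j$. By (ii), each copy costs at most $16E_j$. Since $H(6)<4$, this proves (iv).

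\smallskip\noindent\emph{Proof of (v).} Write $L=L_j(x)$ and $L^{(i)}=L_j^{(i)}(x)$. Let $\Psi(U):=q^{-1}\log\E[e^{qL}\,|\,U]$. With $\Ent(Y)=\E[Y\log Y]-\E Y\log\E Y$, we have
\begin{equation}\label{herbst}
q^2\,\E[e^{qL}]\,\partial_q\Phi_j(q,x)=\Ent(e^{qL})=\E\big[\Ent(e^{qL}\,|\,U)\big]+\Ent(e^{q\Psi}).
\end{equation}
These quantities are finite by \eqref{shift}.

For the first term we use \cite[Proposition 2.1]{BL}: if $X$ is exponential and $f$ is Lipschitz with $|f'|\le\kappa<1$, then
\[
\Ent(e^{f(X)})\le\frac2{1-\kappa}\,\E\big[f'(X)^2e^{f(X)}\big].
\]
(It is stated there for the two-sided exponential law; apply it to $f(|\cdot|)$.) The function $L$ is convex in the variables $X$, and $0\le\partial L/\partial X_{i,n,z}\le1/q_i$. Therefore
\[
\sum_{n,z}\Big(\frac{\partial L}{\partial X_{i,n,z}}\Big)^2\le\frac1{q_i}\sum_{n,z}\frac{\partial L}{\partial X_{i,n,z}}\le\frac{L^{(i)}-L}{dq_i}.
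\]
Since $q/q_i\le1-c$ for $i\le j$, tensorization of entropy gives
\[
\E\big[\Ent(e^{qL}\,|\,U)\big]\le Cq^2\sum_{i\le j}\frac{\theta_i}{d^2}\,\E\big[(L^{(i)}-L)e^{qL}\big].
\]
To be precise, one first confines the path to a box, so that finitely many variables are involved, and then removes the box by dominated convergence, using \eqref{shift}. By Jensen's inequality, followed by $\Phi_j\ge F_{i-1}$, \eqref{shift} and \eqref{abound},
\[
\frac{\E[(L^{(i)}-L)e^{qL}]}{\E[e^{qL}]}\le\Phi^{(i)}_j(q,x)-\Phi_j(q,x)\le C\Big(\theta_j+\frac{\theta_ix}{\ell_i}\Big).
\]

For the second term of \eqref{herbst}, let $U_n$ range over $\R^d$ in \eqref{env}. The change of variables $y_n\mapsto y_n-U_n$ shows that $L+|U_n|^2$ is convex in $U_n$. By H\"older's inequality, so is $\Psi+|U_n|^2$. Moreover $\Psi$ is $\Z^d$-periodic in $U_n$, so every point $v$ is within $\sqrt d/2$ of a maximizer $v^*$. Convexity on the segment from $v$ to $2v^*-v$ then gives $\Psi(v)\ge\Psi(v^*)-d/2$. Thus the oscillation of $\Psi$ in each $U_n$ is at most $d$. Tensorization and the entropy form of Hoeffding's lemma give $\Ent(e^{q\Psi})\le q^2d^2x\,\E[e^{qL}]$.

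Combining the two bounds with \eqref{geo} and $\theta_j^2/\ell_j\ge cd^{10}$, we find
\[
\partial_q\Phi_j(q,x)\le\frac C{d^2}\sum_{i\le j}\Big(\theta_i\theta_j+\frac{\theta_i^2x}{\ell_i}\Big)+d^2x\le\frac{C\theta_j^2}{d^2}\Big(1+\frac x{\ell_j}\Big).
\]
Integrating from $0$ to $q\le d/(2\theta_j)$ gives $\Phi_j-F_j\le Cd^{-1}\theta_j(1+x/\ell_j)$, which proves (v).
\end{proof}

\section{Two competing phases}\label{s4}

In this section we choose the levels. The only probabilistic input is Proposition \ref{RG}, whose parts we cite as (i)--(iv). Let $m$ be an integer, large in terms of $(\chi,s,Q)$, and set
\begin{gather*}
n:=m^2,\qquad r:=(1+1/n)^{1/2},\qquad\zeta:=r-1\asymp1/n,\qquad b:=nr,\qquad w:=n^{-2},\\
\Gamma:=2^{m+1}nr(1+4w),\qquad M:=\lfloor n^{-2}2^{(1-\chi)m}\rfloor .
\end{gather*}
(The letter $n$ no longer denotes time.) From now on $c$ and $C$ depend only on $(\chi,Q)$, and $d$ is large in terms of $m$. We write $O_m(\cdot)$ for bounds whose constant may also depend on $m$. The notation $o(\cdot)$ refers to $d\to\infty$ with $m$ fixed. Both are uniform in all other parameters.

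For $k\ge0$ define
\[
T_k^-:=2Q\Gamma^k,\quad T_k^+:=rT_k^-,\quad\lambda_k:=2^mT_k^-,\quad g_k:=d^5\lambda_k^{\chi-1},\quad\sigma_k^\pm:=2^{m+1}(1+4w)T_k^\pm .
\]
These numbers are chosen so that
\begin{equation}\label{comm}
n\sigma_k^+=T_{k+1}^-,\qquad(n+1)\sigma_k^-=T_{k+1}^+ .
\end{equation}
The levels are grouped in \emph{stages} $k=0,1,\dots$. Stage $k$ starts with one or two \emph{selecting} levels, the last of which has index $i_k$. It continues with $m$ \emph{doubling} levels,
\[
\ell_{i_k+l}:=2^lT_k^-,\qquad\delta_{i_k+l}:=g_k\ell_{i_k+l}\qquad(1\le l\le m),
\]
and ends at level $j_k:=i_k+m$. Stage $0$ has the single selecting level $(\delta_1,\ell_1):=(d^5,2Q)$.

The two selecting levels of stage $k+1$ create a tie between the two sides of \eqref{comm}. For real $l>0$ put
\[
\sigma:=\frac{\sigma_k^+}{1+r},\qquad\sigma(l):=\sigma\Big(1+\frac bl\Big),\qquad\psi(l):=l\log\frac{\ell'}{\sigma(l)}+b\log\frac{\ell''}{l\sigma(l)},
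\]
where $\ell'$ and $\ell''$ are determined by $\psi(n)=\psi(n+1)=0$. We have $\sigma(n)=\sigma_k^+$, $\sigma(n+1)=\sigma_k^-$, and
\[
\psi'(l)=\log\frac{\ell'}{\sigma(l)},\qquad\psi''(l)=\frac b{l(l+b)} .
\]
Rolle's theorem gives $\sigma_k^-<\ell'<\sigma_k^+$, and the two defining equations then give $T_{k+1}^-<\ell''<T_{k+1}^+$. Given a parameter $\gamma_{k+1}\in[0,1]$, to be chosen later, the selecting levels are
\begin{equation}\label{select}
(\delta,\ell')\ \text{ and }\ \big(b\delta,\ \ell''e^{\kappa/(b\delta)}\big),\qquad\text{where }\delta:=n^6g_k\sigma,\quad\kappa:=\frac{\gamma_{k+1}\,g_kT_{k+1}^-}{2000}.
\end{equation}
Note that $\kappa/(b\delta)\le n^{-6}$. The resulting sequence is admissible, with a constant $B$ that depends only on $(m,\chi,Q)$.

The selecting levels of stage $k$ have total strength at most $m^C2^{-\chi m}g_k\lambda_k$. The doubling levels have total strength at most $2g_k\lambda_k=2d^5\lambda_k^\chi$. All lengths of the stage lie in $[\lambda_k/\Gamma,\lambda_k]$. Summing over the stages, we get for large $m$
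\begin{equation}\label{old}
\sum_{i\le i_k}\delta_i\big(5+\log(\lambda_k/\ell_i)\big)\le m^C2^{-\chi m}g_k\lambda_k\le wg_k\lambda_k,\qquad\theta_{j_k}\le3g_k\lambda_k .
\end{equation}

We say that $\beta\in[1,2]$ is in \emph{phase $\pm$ at stage $k$} if
\begin{equation}\label{phase}
\frac{A_{j_k}(x)}x\ge\frac{A_{j_k}(x')}{x'}+\frac{\zeta g_k}{400}\quad\text{for all $x,x'\in\Lambda$ with }\Big|\frac x{\sigma_k^\mp}-1\Big|\le w,\ \Big|\frac{x'}{\sigma_k^\pm}-1\Big|\le w .
\end{equation}
This property depends only on $\beta$ and $\gamma_1,\dots,\gamma_k$.

\begin{proposition}\label{nested}
One can choose $(\gamma_k)_{k\ge1}$ and families $(\cI_k)_{k\ge0}$, each consisting of $Q$ disjoint compact subintervals of $[1,2]$, such that every $I\in\cI_k$ has the following properties. It contains a member of $\cI_{k+1}$, its length satisfies $0<|I|\le(2Q/M)^k$, and its endpoints are in opposite phases at stage $k$.
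\end{proposition}

The proof uses three lemmas. For $T>0$ let
\[
\cS(T):=\bigcup_{l=0}^\infty\big[l(1-w)T,\ l(1+w)T\big].
\]
This set contains $0$ and is closed under addition. Hence $x\mapsto\dist(x,\cS(T))$ is subadditive and at most $x$. We say that $\beta$ has a \emph{well at} $T\in\{T_k^-,T_k^+\}$ if there are $u\in\R$ and $y\in\Lambda$ such that
\begin{align}
\hA_{i_k}(x)+ux&\ge\frac{g_k}{100}\dist(x,\cS(T))-d^{-1/4}g_kx\qquad\text{for all }x\in\Lambda,\label{W1}\\
A_{i_k}(y)+uy&\le d^{-1/4}g_ky,\qquad|y/T-1|\le w+d^{-1/4}.\label{W2}
\end{align}
The first lemma is the amplification step. The doubling levels carry a preference to lengths $2^m$ times larger, and per unit length they weaken it only by a factor polynomial in $m$.

\begin{lemma}\label{double}
If $\beta$ has a well at $T_k^\pm$, then it is in phase $\pm$ at stage $k$.
\end{lemma}

\begin{proof}
Write $T=T_k^\pm$, $i=i_k$, $j=j_k$, $g=g_k$ and $u_l=u+\mu_{i+1}+\dots+\mu_{i+l}$. We claim that for $0\le l\le m$,
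\begin{equation}\label{dl}
\hA_{i+l}(x)+u_lx\ge\frac g{100}\dist(x,\cS(2^lT))-o(g)x\qquad(x\in\Lambda).
\end{equation}
The case $l=0$ is \eqref{W1}. By (iii) and subadditivity of the distance, it is enough to check that for $l\ge1$ and $x>0$,
\[
\frac g{100}\dist(x,\cS(2^{l-1}T))+(1-\eps)h_{i+l}(x)\ge\frac g{100}\dist(x,\cS(2^lT)).
\]
If $|x/\ell_{i+l}-1|\le\frac15$, the point of $\cS(2^{l-1}T)$ nearest to $x$ lies in $2^lT[1-w,1+w]\subset\cS(2^lT)$. Otherwise $h_{i+l}(x)\ge gx/70$. The inequality holds in both cases, and \eqref{dl} follows.

Now take $x,x'$ as in \eqref{phase}. Since $w\le C\zeta/n$, we have $\dist(x,\cS(2^mT))\ge\zeta x/2$. Thus
\begin{equation}\label{far}
A_j(x)/x+u_m\ge\zeta g/200-o(g).
\end{equation}
To treat $x'$, put $y_0=y$ and $y_{l+1}=2y_l+\Delta_{i+l}$ for $0\le l\le m$. Then $|y_l/(2^lT)-1|\le w+o(1)$, so $h_{i+l}(y_l)\le C\zeta^2gy_l\le Cwgy_l$ for $1\le l\le m$. By \eqref{W2}, (ii) and induction,
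\[
A_{i+l}(y_l)/y_l+u_l\le Clwg+o(g)\qquad(0\le l\le m).
\]
At each step, $A_{i+l}\ge-E_{i+l}$ gives the same upper bound for $u_l$ alone, and so the term $u_l\Delta_{i+l}$ arising in the next step is at most $o(g)y_l$. One more use of (ii) gives
\begin{equation}\label{near}
A_j(y_{m+1})/y_{m+1}+u_m\le Cmwg,\qquad u_m\le Cmwg .
\end{equation}

The number $z:=x'-y_{m+1}$ lies in $\Lambda\cap[w\lambda_k,20w\lambda_k]$. Let $j'$ be the doubling level of stage $k$ with $\ell_{j'}\le z<2\ell_{j'}$. By (i) and (iv),
\[
a_j(z)\le a_{j'}(z)+(v_j-v_{j'})z\le4\theta_{j'}+\varphi_{j'}(z)+2mgz\le Cmgz .
\]
For the last step, the levels up to $i$ contribute at most $gz$ to $4\theta_{j'}+\varphi_{j'}(z)$ by \eqref{old}, and each of the levels $i+1,\dots,j'$ contributes at most $5gz$. Since $a_j$ is subadditive and $\varphi_j$ is increasing, $A_j(x')\le A_j(y_{m+1})+a_j(z)$. With \eqref{near} this gives $A_j(x')/x'+u_m\le Cmwg$. As $mw\le C\zeta/m$, comparison with \eqref{far} proves \eqref{phase}.
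\end{proof}

The initial difference between temperatures comes from the lattice $\Lambda=\beta\N$.

\begin{lemma}\label{start}
For each integer $l$ with $Q<l\le2Q$, the point $\beta=T_0^\pm/l\in[1,2]$ has a well at $T_0^\pm$.
\end{lemma}

\begin{proof}
The length $T=T_0^\pm$ belongs to $\Lambda$, and every other $x\in\Lambda$ satisfies $|x/T-1|\ge1/(2Q)$. For such $x$ and large $m$,
\[
h_1(x)/x-h_1(T)/T\ge cd^5\ge g_0 .
\]
Take $u=\mu_1-h_1(T)/T$ and $y=T$. Then \eqref{W1} follows from (iii), $\hA_0\ge0$ and subadditivity of the distance. Property \eqref{W2} follows from (ii) and $A_0(T)\le E_0$.
\end{proof}

We now study the levels \eqref{select}. Fix $k$ and write $j=j_k$, $g=g_k$. A \emph{cluster} is a sequence $Y=(x_1,\dots,x_l)$ of elements of $\Lambda$, and $|Y|$ denotes its sum. Set
\[
\cC(Y):=\delta\Big[\sum_{x\in Y}H\Big(\frac x{\sigma(l)}\Big)+bH\Big(\frac{|Y|}{l\sigma(l)}\Big)+\psi(l)\Big].
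\]
This is nonnegative, because the convex function $\psi$ vanishes at two consecutive integers. Using $(1+b/l)/\sigma(l)=1/\sigma$, we check that
\begin{equation}\label{ident}
\sum_{x\in Y}h_{j+1}(x)+h_{j+2}(|Y|)=\cC(Y)+\kappa+\nu|Y|,\qquad\nu:=\frac\delta{\ell_{j+1}}+\frac{b\delta}{\ell_{j+2}}-\frac\delta\sigma=O_m(g).
\end{equation}
A cluster has \emph{type $+$} if it has $n$ entries, all in $\sigma_k^+[1-w,1+w]$. It has \emph{type $-$} if it has $n+1$ entries, all in $\sigma_k^-[1-w,1+w]$. By \eqref{comm}, a cluster of type $\pm$ has $|Y|\in T_{k+1}^\mp[1-w,1+w]$. Regarding $\gamma=\gamma_{k+1}$ as a variable, which enters only through $\kappa$, define
\[
R_\pm(\beta,\gamma):=\min_{Y\text{ of type }\pm}\frac1{|Y|}\Big[\sum_{x\in Y}A_j(x)+\cC(Y)+\kappa\Big],\qquad D:=R_+-R_- .
\]

\begin{lemma}\label{tie}
For every $\beta\in[1,2]$ the following hold.
\begin{enumerate}
\item[(a)] All difference quotients of $\gamma\mapsto D(\beta,\gamma)$ lie in $[\zeta g/4000,\ \zeta g/1000]$.
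\item[(b)] If $\beta$ is in phase $\pm$ at stage $k$, then $\pm D(\beta,\gamma)<0$ for all $\gamma\in[0,1]$.
\item[(c)] If $\pm D(\beta,\gamma_{k+1})\le-g_{k+1}$, then $\beta$ has a well at $T_{k+1}^\mp$.
\end{enumerate}
\end{lemma}

Part (c) makes no assumption on the phase of $\beta$ at stage $k$. This is what will allow us to move to intermediate temperatures.

\begin{proof}
(a) The derivative of $\kappa/|Y|$ in $\gamma$ is $(1+O(w))g/2000$ for type $+$, and $(r^{-1}+O(w))g/2000$ for type $-$. The claim follows since $w\le C\zeta/n$.

(b) Let $Y^\pm$ be the cluster of type $\pm$ whose entries all equal the point $x'$ of $\Lambda$ nearest to $\sigma_k^\pm$. Then
\[
\cC(Y^\pm)/|Y^\pm|\le Cn^64^{-m}g\le\zeta g/2000 .
\]
Test $R_\pm$ with $Y^\pm$, and bound $R_\mp$ from below using \eqref{phase} and $\cC\ge0$. This gives $\pm D(\beta,0)\le-\zeta g/500$, and (b) follows from (a).

(c) The same test clusters, together with (iv) and \eqref{old}, show that $R_+,R_-\le8g$ for every $\beta$. By (ii) they are also at least $-g$. We claim that a cluster of neither type satisfies
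\begin{equation}\label{coerc}
\cC(Y)\ge cng|Y|\ge20g|Y| .
\end{equation}
Recall that $l\sigma(l)=(l+b)\sigma$ and $\delta=n^6g\sigma$. If $|Y|\ge2l\sigma(l)$, convexity of $H$ gives
\[
\cC(Y)\ge\delta(l+b)H\big(|Y|/(l\sigma(l))\big)\ge n^6g|Y|/7 .
\]
If $|Y|<2l\sigma(l)$, it suffices to show that $\cC(Y)/\delta\ge cn^{-5}(l+b)$. For $l\in\{n,n+1\}$, some entry has $H(x/\sigma(l))\ge w^2/3$, which is enough. For other $l$, the formula for $\psi''$ gives $\psi(n-1),\psi(n+2)\ge c/n$, and convexity then gives $\psi(l)\ge cn^{-2}(l+b)$. This proves \eqref{coerc}.

By assumption $R_\mp\ge R_\pm+g_{k+1}$. We deduce that every cluster satisfies
\begin{equation}\label{every}
\sum_{x\in Y}\hA_j(x)+(1-\eps)(\cC(Y)+\kappa)\ge(R_\pm-C\eps g)|Y|+g_{k+1}\dist\big(|Y|,\cS(T_{k+1}^\mp)\big).
\end{equation}
Indeed, since $\hA_j\ge\max(A_j,0)$, the left side is at least $(1-\eps)R_\pm|Y|$ for type $\pm$, and in that case the distance vanishes. It is at least $(1-\eps)R_\mp|Y|$ for type $\mp$, and at least $19g|Y|$ for all other clusters.

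Put $u=\mu_{j+1}+\mu_{j+2}-\nu-R_\pm$. Apply (iii) at the levels $j+2$ and $j+1$, so that $x$ is partitioned into clusters. By \eqref{ident}, \eqref{every} and subadditivity of the distance,
\[
\hA_{j+2}(x)+ux\ge g_{k+1}\dist\big(x,\cS(T_{k+1}^\mp)\big)-O_m(\eps g)x .
\]
Since $g=O_m(g_{k+1})$ and $i_{k+1}=j+2$, this proves \eqref{W1}.

Finally let $Y$ attain $R_\pm$, let $l$ be its number of entries, and put $y=|Y|+(l-1)\Delta_{j+1}=(1+O_m(d^{-2}))|Y|$. By (ii),
\[
A_{j+2}(y)\le\sum_{x\in Y}\big[A_j(x)+h_{j+1}(x)\big]-\mu_{j+1}|Y|+lE_{j+1}+h_{j+2}(y)-\mu_{j+2}y .
\]
By \eqref{ident} and (i), the right side equals $-uy+O_m(\eps g)y$. This proves \eqref{W2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nested}]
Let $\cI_0$ consist of the intervals $[T_0^-/l,T_0^+/l]$ for $Q<l\le2Q$. They are disjoint for large $m$. By Lemmas \ref{start} and \ref{double}, their endpoints are in opposite phases.

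Suppose that $\gamma_1,\dots,\gamma_k$ and $\cI_k$ have been chosen. Cut each $I\in\cI_k$ into $M$ equal parts by points $\beta^0,\dots,\beta^M$, numbered from the endpoint in phase $+$ to the endpoint in phase $-$. For $l=0,\dots,M$, let $i(l)$ be the largest $i$ with $D(\beta^i,l/M)\le0$. By Lemma \ref{tie}(a) and (b), this index exists, is smaller than $M$, and is nonincreasing in $l$. For $l<M$ and $\gamma=(l+\frac12)/M$, Lemma \ref{tie}(a) gives
\begin{equation}\label{margin}
D(\beta^{i(l+1)},\gamma)\le-\frac{\zeta g_k}{8000M},\qquad D(\beta^{i(l)+1},\gamma)\ge\frac{\zeta g_k}{8000M}.
\end{equation}
For large $m$ we have $\zeta g_k/(8000M)\ge2^{-(1-\chi)m}g_k\ge g_{k+1}$.

The interval between the two points in \eqref{margin} consists of $i(l)-i(l+1)+1$ parts. Summed over $l<M$ and $I\in\cI_k$, these numbers total at most $2QM$. Hence there is one value of $l$ for which the number of parts is at most $2Q$ for every $I\in\cI_k$. Take $\gamma_{k+1}=(l+\frac12)/M$, and let $\cI_{k+1}$ consist of the corresponding intervals. By Lemmas \ref{tie}(c) and \ref{double}, their endpoints are in opposite phases at stage $k+1$.
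\end{proof}

\section{Singularities of the free energy}\label{s5}

We now take the weights \eqref{weights} with the levels given by Proposition \ref{nested}. Parts (1) and (2) of Theorem \ref{main} were proved in Section \ref{s2}. The families $\cI_k$ form $Q$ disjoint nested sequences of intervals, so part (3) follows from the next statement.

\begin{proposition}
Let $I_k\in\cI_k$ be nested, and let $\beta_*$ be their common point. Then \eqref{sing} holds.
\end{proposition}

\begin{proof}
Here $C_1$ and $C_2$ are constants that do not depend on $k$. Write $j=j_k$ and $g=g_k$, and let $t_\pm$ be an integer nearest to $\sigma_k^\pm/\beta_*$. For large $k$, we have $|\beta t_\pm/\sigma_k^\pm-1|\le w$ for all $\beta\in I_k$. The functions
\[
P_\pm(\beta):=\frac1{t_\pm}\E\log Z^j_{0,t_\pm}(0,0)
\]
are convex on $[0,\infty)$, and $P_\pm\le p$ by Theorem \ref{app}. For $\beta\in I_k$, it follows from \eqref{pv}, (i), (iv) and \eqref{geo} that
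\begin{equation}\label{close}
p(\beta)-P_\pm(\beta)=\beta^2\Big[v_\infty-v_j+\frac{A_j(\beta t_\pm)+\varphi_j(\beta t_\pm)}{\beta t_\pm}\Big]\le C_1g .
\end{equation}
Subtracting the two identities,
\[
P_+(\beta)-P_-(\beta)=\beta^2\Big[\frac{A_j(\beta t_-)}{\beta t_-}-\frac{A_j(\beta t_+)}{\beta t_+}\Big]+\beta\Big[\frac{\varphi_j(\beta t_-)}{t_-}-\frac{\varphi_j(\beta t_+)}{t_+}\Big].
\]
By \eqref{phase}, the first term is at least $\zeta g/400$ at one endpoint of $I_k$ and at most $-\zeta g/400$ at the other. The second term is explicit, and it varies by $O_m(g|I_k|)$ over $I_k$.

Let $\bar P_\pm$ be the affine function that agrees with $P_\pm$ at the endpoints of $I_k$. We have shown that for large $k$ the slopes of $\bar P_+$ and $\bar P_-$ differ by at least $\zeta g/(400|I_k|)$. Convexity of $P_\pm$ gives $\bar P_\pm\le P_\pm\le p$ outside the interior of $I_k$. Convexity of $p$ and \eqref{close} give $\bar P_\pm(\beta_*)\ge p(\beta_*)-C_1g$. Evaluate the affine function with the larger slope at $\beta_*+h$, and the other at $\beta_*-h$. For $|I_k|\le h\le1$ this yields
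\[
p(\beta_*+h)+p(\beta_*-h)-2p(\beta_*)\ge\frac{\zeta gh}{400|I_k|}-2C_1g .
\]
Choose $C_2\ge1$ so that the right side is at least $g$ when $h=C_2|I_k|$. For this $h$, the ratio in \eqref{sing} is at least
\[
\frac{g_k}{(C_2|I_k|)^{1+s}}\ge\frac{g_0}{C_2^{1+s}}\Big[\Big(\frac M{2Q}\Big)^{1+s}\Gamma^{\chi-1}\Big]^k .
\]
The quantity in brackets is at least $m^{-C}2^{s(1-\chi)m}$, which exceeds $1$ for large $m$. Letting $k\to\infty$ concludes the proof.
\end{proof}

\appendix
\section{Properties of the free energy}

The following facts are standard. We prove them because our weights have no exponential moments. Since $\eta\ge0$, all the logarithms below have deterministic lower bounds, so their expectations are well defined.

\begin{theorem}\label{app}
Let $\beta\ge0$, and let $(\eta_n)$ be independent nonnegative fields on $\R^d$, each with a translation invariant law. Then, for $n<n'<n''$,
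\begin{gather}
Z_{n,n'}(y,y')\overset{\rm law}=e^{-|y'-y|^2/(2(n'-n))}Z_{n,n'}(0,0),\label{shear}\\
\E\log Z_{n,n''}(0,0)\ge\E\log Z_{n,n'}(0,0)+\E\log Z_{n',n''}(0,0).\label{super}
\end{gather}
If the fields are also identically distributed, the limit in \eqref{defp} exists in $[0,\infty]$ and equals $\sup_tt^{-1}\E\log Z_{0,t}(0,0)$. It is convex and nondecreasing in $\beta$, and it is continuous along increasing sequences of environments.
\end{theorem}

\begin{proof}
For \eqref{shear}, subtract from the path the affine function joining $(n,y)$ to $(n',y')$. This produces the Gaussian factor and translates each $\eta_i$ by a deterministic vector.

For \eqref{super}, start from $Z_{n,n''}(0,0)\ge\int Z_{n,n'}(0,y)Z_{n',n''}(y,0)\,dy$. Apply Jensen's inequality with respect to the centred Gaussian law of variance $\tau=(n'-n)(n''-n')/(n''-n)$ in each coordinate, and use \eqref{shear}. This gives \eqref{super} with the additional term $\frac d2\log(2\pi\tau)$ on the right, which is positive as $\tau\ge\frac12$.

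In the identically distributed case, put $\mathsf f(t)=\E\log Z_{0,t}(0,0)$ and $\bar p=\sup_t\mathsf f(t)/t=\lim_t\mathsf f(t)/t$. The same use of Jensen's inequality gives $\E\log Z_N^\beta\ge\mathsf f(N)$. For the converse we may assume $\bar p<\infty$. Let $Z_{N,R}$ be the contribution to $Z_N^\beta$ of the paths with $|S_N|\le R$. Apply Jensen's inequality with respect to the corresponding polymer law of $S_N$, which is independent of the environment after time $N$. With \eqref{shear} this gives
\[
\E\log Z_{N,R}\le\mathsf f(N+t)-\mathsf f(t)+R^2/(2t).
\]
The lower limit of the right side as $t\to\infty$ is at most $N\bar p$. Letting $R\to\infty$ gives $\E\log Z_N^\beta\le N\bar p$. Thus $p=\bar p$. The remaining claims follow from this formula, H\"older's inequality and monotone convergence.
\end{proof}

\end{document}
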